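\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,array}
\usepackage[round]{natbib}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dent}{\mathfrak{h}}

\title{A Capacity Formula for the Minimax Regret of\\ Infinite-Memory Logistic Prediction}
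\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A learner predicts binary marks under log loss. The log-odds of each mark are a weighted sum of all earlier inputs, which are independent uniform signs, and the weight of lag $j$ is known only to lie in $[-r_j,r_j]$. For $\sum_jr_j\le B$, Aggarwal (2026) found the minimax regret $\cR_T$ up to a factor of order $\max\{1,B^2\}$ and left open its leading constant for polynomially decaying $r$. We prove that $\cR_T$ never exceeds $\Psi_T=\sum_{j\le T}\sC(\frac12r_j\sqrt{T-j+1})$, where $\sC(a)$ is the capacity of the Gaussian channel with peak amplitude $a$, and we bound $\Psi_T-\cR_T$ explicitly at every horizon. The difference is at most $12B\sqrt{\Psi_T}$. Moreover, $\cR_T\sim\Psi_T$ for every square-summable $r$ and for every nonincreasing $r$ with sublinear regret. For $r_j=Aj^{-s}$ we obtain the leading constant, and also the exact asymptotics of $\Psi_T-\cR_T$, in the whole sublinear range $s>1/2$. Finally, with no assumption on $r$, and with infinite entries allowed, $\cR_T$ is within absolute constant factors of the solution of $\Lambda=\sum_{j\le T}\log(1+(T-j+1)\min\{r_j^2,1/\Lambda\})$.
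\end{abstract}

\noindent\textbf{Keywords:} sequential prediction, minimax redundancy, infinite memory, logistic regression, peak-constrained Gaussian channel

\section{Introduction}\label{sec:intro}
When an event depends on the whole history of an input stream, a predictor has more coefficients to learn at every round. Some can be estimated accurately, some are too small to detect, and some lie in between. We compute what each of them costs in cumulative log loss.

The model is that of \citet{aggarwal}. The inputs $U_1,U_2,\ldots$ are independent uniform signs, and the marks $Y_t\in\{0,1\}$ satisfy
\begin{equation}
 \Pp_\theta(Y_{t+1}=1\mid U_{1:t},Y_{1:t})=\sigma\Bigl(\sum_{j=1}^t\theta_jU_{t+1-j}\Bigr),\qquad \sigma(z)=\frac1{1+e^{-z}}. \label{eq:model}
\end{equation}
The learner knows an \emph{envelope} $r$ with $\abs{\theta_j}\le r_j$. Let $\cR_T(r)$ be the minimax expected excess log loss over $T$ rounds. Lag $j\le T$ is active in $n_j=T-j+1$ of these rounds. Put
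\[
 \Gamma_T(r)=\sum_{j\le T}\log(1+n_jr_j^2),\qquad d_T(r)=\sum_{j\le T}\min\{1,n_jr_j^2\}.
\]
The main theorem of \citet{aggarwal} states that, for an absolute constant $c_*>0$,
\begin{equation}
 \frac{c_*}{\max\{1,B^2\}}\Gamma_T(r)\le\cR_T(r)\le\frac12\Gamma_T(r)\qquad\text{if }\sum_jr_j\le B. \label{eq:old}
\end{equation}
That paper also shows, under the same assumption, that $\cR_T\sim\frac12\Gamma_T$ exactly when $d_T=o(\Gamma_T)$. This leaves two questions. One is the leading term when the condition fails, which is stated there as an open problem for $r_j=Aj^{-s}$. The other is the size of the regret when $B$ is large or infinite.

For the first question, let $\sC(a)$ be the capacity of the channel that adds standard Gaussian noise to an input in $[-a,a]$, and define
\begin{equation}
 \Psi_T(r)=\sum_{j\le T}\sC\bigl(\tfrac12r_j\sqrt{n_j}\bigr),\qquad
 \cE_T(r)=\sum_{j\le T}\log\bigl(1+d_T(r)\,r_j^2\bigr). \label{eq:psi}
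\end{equation}
Theorem~\ref{thm:main} shows that, for every envelope with finite entries and every horizon,
\[
 \Psi_T(r)-3\cE_T(r)\le\cR_T(r)\le\Psi_T(r).
\]
The remainder has the form of $\Gamma_T$, with the sample sizes $n_j$ replaced by the effective dimension $d_T$. For $r_j=Aj^{-s}$ it has order $T^{1/(4s^2)}$, while $\Psi_T$ has order $T^{1/(2s)}$.

For the second question, neither $\Gamma_T$ nor $\Psi_T$ can be the answer, because $\cR_T\le T\log2$ however large the envelope is. The radii must be capped at a level that depends on the regret itself. Let $\Lambda_T(r)$ solve
\begin{equation}
 \Lambda=\sum_{j\le T}\log\bigl(1+n_j\min\{r_j^2,1/\Lambda\}\bigr). \label{eq:lambda}
\end{equation}
Theorem~\ref{thm:order} shows that $\cR_T(r)$ and $\Lambda_T(r)$ agree up to absolute constants for every $r\in[0,\infty]^{\mathbb N}$.

\paragraph{The upper bounds.}
We show that a sign with mean $\tanh a$ never carries more information about $a$ than the observation $a+g$ with $g\sim N(0,1)$. The proof reduces to two-point laws of $a$ and then applies a maximum principle. The comparison extends to any number of observations, and Jensen's inequality then replaces the random Gram matrix of the inputs by its mean. No error term arises, and the result is $\cR_T\le\Psi_T$. For Theorem~\ref{thm:order}, we treat the large coefficients as unconstrained and count the sign patterns they can produce.

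\paragraph{The lower bounds.}
We give the coefficients independent capacity-achieving priors and correlate the observations with each lagged input sequence. The rows of the design are shifts of one another, but they become pairwise independent once they are multiplied by the random signs of the coefficients. This controls the interference between lags. The nonlinearity of the link can be estimated so well that revealing it costs little information.

\paragraph{Contributions.}
\begin{enumerate}
\item Theorem~\ref{thm:main} gives the capacity formula with an explicit remainder. By Corollary~\ref{cor:leading}, it is asymptotically exact for all square-summable envelopes and for all nonincreasing envelopes with $\cR_T=o(T)$.
\item Theorem~\ref{thm:order} determines the order of the regret with no hypothesis on the envelope. Corollary~\ref{cor:B} replaces the factor $\max\{1,B^2\}$ in \eqref{eq:old} by a factor of the optimal order $\log(2+B)$.
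\item Theorem~\ref{thm:poly} solves the open problem for polynomial envelopes and extends the range from $s>1$ to $s>1/2$. It also finds the exact asymptotics of $\Psi_T-\cR_T$, which has the same order as $\cE_T$.
\end{enumerate}

\subsection{Related work}
The closest work is \citet{aggarwal}; Table~\ref{tab} compares the results. Its lower bounds use the van Trees inequality and the error of a maximum-likelihood estimator. Its upper bound uses a Gaussian mixture, which we reuse for the small coefficients in Theorem~\ref{thm:order}. It also gives an efficient predictor, whereas we do not study computation.

\begin{table}[ht]
\centering\small
\caption{Results on the minimax regret of the source \eqref{eq:model}.}\label{tab}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.26\textwidth}>{\raggedright\arraybackslash}p{0.31\textwidth}>{\raggedright\arraybackslash}p{0.36\textwidth}@{}}
\toprule
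Question & \citet{aggarwal} & This paper\\
\midrule
Order of $\cR_T$ & Summable $r$; constants depend on $B$ & Every $r$; absolute constants\\ \addlinespace
Largest ratio $\Gamma_T/\cR_T$ & $O(\max\{1,B^2\})$ & $\Theta(\log(2+B))$\\ \addlinespace
Leading term & Summable $r$ with $d_T=o(\Gamma_T)$ & Square-summable $r$; nonincreasing $r$ with $\cR_T=o(T)$\\ \addlinespace
$r_j=Aj^{-s}$ & Order, for $s>1$ & Leading constant and exact correction to $\Psi_T$, for $s>1/2$\\
\bottomrule
\end{tabular}
\end{table}

Minimax redundancy is known up to $o(1)$ for regular parametric families \citep{clarkebarron}. For nonparametric classes its order is described by metric entropy, through fixed-point relations of the same kind as \eqref{eq:lambda} \citep{haussleropper,yangbarron}; \citet{mourtada} treats Gaussian location families. In Gaussian estimation, the minimax risk over a hyperrectangle is a sum of one-dimensional risks \citep{donoho}, and $\Psi_T$ is the analogous sum for redundancy. The function $\sC$ was studied by \citet{smith}.

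In the terminology of \citet{kornermarton}, our scalar inequality says that the Gaussian channel is \emph{more capable} than the logistic one, and Lemma~\ref{lem:tensor} is the standard product property of that order. Asymptotic replacements of a channel by a Gaussian channel with the same Fisher information are known in low-rank matrix estimation \citep{krzakala}. Our comparison is one-sided, but it holds at every signal strength.

For unconstrained logistic regression, \citet{chardon} bound the Shtarkov sum by the number of cells of a random hyperplane arrangement. Lemma~\ref{lem:shtarkov} takes this device from them and adds a weighted count suited to a triangular design. \citet{drmota} obtain precise regret with large weights for independent features in fixed dimension.

\section{Model and Main Results}\label{sec:setup}
Logarithms are natural, $\norm\cdot$ is the Euclidean norm, and $\norm V_{L^2}=(\E\norm V^2)^{1/2}$. Scalar functions act on vectors coordinatewise. The letter $g$ denotes a standard Gaussian variable or vector, independent of the other variables.

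\paragraph{The source and the regret.}
The mark $Y_1$ is an independent fair bit. Define
\[
 \beta=\tfrac12(\theta_1,\ldots,\theta_T),\qquad y_t=2Y_{t+1}-1,\qquad Z_{tj}=\ind\{j\le t\}\,U_{t+1-j}\qquad(t,j\le T).
\]
Let $z_t^\top$ be the $t$-th row of $Z$, and let $N=\diag(n_1,\ldots,n_T)=\E Z^\top Z$. Write $p_a$ for the law of a sign with mean $\tanh a$. Then \eqref{eq:model} says that, given $Z$, the $y_t$ are independent with laws $p_{z_t^\top\beta}$. Taylor's theorem for $\log\cosh$ gives
\begin{equation}
 \KL(p_a\|p_{a'})=\tfrac12(a-a')^2\sech^2(a'')\quad\text{for some $a''$ between $a$ and $a'$.} \label{eq:bregman}
\end{equation}

At round $t\le T$ a predictor assigns probabilities to $(U_{t+1},Y_{t+1})$ given the past. Equivalently, it is a joint law $Q$ of $(U_{1:T+1},Y_{1:T+1})$ under which $(U_1,Y_1)$ is uniform. Its expected excess log loss is $\KL(P_\theta\|Q)$, where $P_\theta$ is the true joint law. For $\Theta\subseteq\R^T$ put
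\[
 \cR(\Theta)=\min_Q\sup_{\theta\in\Theta}\KL(P_\theta\|Q),\qquad \cR_T(r)=\cR\bigl(\{\theta\in\R^T:\abs{\theta_j}\le r_j\text{ for }j\le T\}\bigr).
\]
The redundancy--capacity theorem \citep{haussler}, together with the independence of the inputs from $\theta$, gives
\begin{equation}
 \cR(\Theta)=\sup I(\beta;y\mid Z). \label{eq:capacity}
\end{equation}
The supremum may be taken over all priors on $\Theta$ or over the finitely supported ones.

\paragraph{The main theorems.}
For a bounded random vector $X$ let $\sI(X)=I(X;X+g)$. The capacity in \eqref{eq:psi} is $\sC(a)=\max\{\sI(X):X\in[-a,a]\}$.

\begin{Thm}[Capacity formula]\label{thm:main}
For every $r\in[0,\infty)^{\mathbb N}$ and every $T\ge1$,
\[
 \Psi_T(r)-3\cE_T(r)\le\cR_T(r)\le\Psi_T(r).
\]
\end{Thm}

Set $\Lambda_T(r)=0$ if $r_1=\dots=r_T=0$. Otherwise the right side of \eqref{eq:lambda} is positive, continuous and nonincreasing in $\Lambda>0$, so \eqref{eq:lambda} has a unique positive solution $\Lambda_T(r)$.

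\begin{Thm}[Order of the regret for every envelope]\label{thm:order}
For every $r\in[0,\infty]^{\mathbb N}$ and every $T\ge1$,
\[
 \frac1{2500}\Lambda_T(r)\le\cR_T(r)\le3\Lambda_T(r).
\]
One predictor, independent of $T$, has worst-case regret at most $12\Lambda_T(r)$ at every horizon.
\end{Thm}

The numerical constants in Theorem~\ref{thm:order} are not optimized, and for small $B$ those of \eqref{eq:old} are better.

\paragraph{The Gaussian channel.}
We use the following known facts, in which $c_0=\sqrt{2/(\pi e)}$.
\begin{enumerate}[label=(G\arabic*)]
\item $\sI(X)\le\frac12\E\norm{X-\E X}^2$. For scalar $X$, $\frac{d}{du}\sI(\sqrt uX)=\frac12\E\Var(X\mid\sqrt uX+g)$ \citep{guo}.
\item The maximum defining $\sC(a)$ is attained by a symmetric law with finite support \citep{smith}.
\item $\frac12\log(1+c_0^2a^2)\le\sC(a)\le\min\{\frac12\log(1+a^2),\log(1+c_0a)\}$. The lower bound is the entropy power inequality for a uniform input. The upper bound is due to \citet{mckellips}; see \citet{thangaraj} for a proof.
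\item For a finitely supported $X\in\R^q$, the function $\lambda\mapsto\sI((\sqrt{\lambda_i}X_i)_{i\le q})$ is concave on $[0,\infty)^q$ \citep{payaro}. Its Hessian has entries $-\frac12\E\Sigma_{ik}^2$, where $\Sigma$ is the posterior covariance of $X$.
\end{enumerate}
The next lemma, proved in Appendix~\ref{app:scalar}, bounds the effect of perturbing the channel.

\begin{Lem}[Perturbations]\label{lem:perturb}
Let $X$ take finitely many values in $[-a,a]$, and let $g$ be independent of $(X,W)$.
\begin{enumerate}[label=(\alph*)]
\item For $0<c\le1$, $\sI(X)-\sI(cX)\le\min\{1,a^2\}\log(1/c)$. The same bound holds for $\sC(a)-\sC(ca)$.
\item If $\E[W\mid X]=0$ and $W'$ is any random variable with $\abs{W'}\le b$, then
\[
 I(X;X+W+W'+g)\ge\sI(X)-\tfrac12a^2\E W^2-2ab.
\]
\item If $W$ is centered and independent of $X$, then $I(X;X+W+g)\ge\sI(X)-\frac12\min\{1,a^2\}\E W^2$.
\end{enumerate}
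\end{Lem}

\section{Proofs of the Main Theorems}\label{sec:proofs}
Sections~\ref{sec:compare} and~\ref{sec:upper} prove the upper bound in Theorem~\ref{thm:main}. Sections~\ref{sec:design} and~\ref{sec:lower} prove its lower bound, and Section~\ref{sec:order} proves Theorem~\ref{thm:order}.

\subsection{Comparing logistic and Gaussian observations}\label{sec:compare}

\begin{Lem}[One observation]\label{lem:compare}
Let $a$ be a finitely supported real random variable, and let $y$ have law $p_a$ given $a$. Then
\[
 \sI(\tanh a)\le\tfrac12\Var(\tanh a)\le I(a;y)\le\sI(a).
\]
\end{Lem}

\begin{proof}
The first inequality is (G1) and the second is Pinsker's inequality. We prove the third.

\emph{Reduction to two points.} The laws on a fixed finite set with a given value of $\E\tanh a$ form a polytope, and its extreme points have at most two atoms. On this polytope the law of $y$ is constant, so $I(a;y)=H(y)-H(y\mid a)$ is affine. Since $\sI(a)$ is concave in the law of $a$, the difference $\sI(a)-I(a;y)$ is smallest at an extreme point. We may therefore assume $a=a_0+\sqrt u\,\xi$ with $\xi\in\{0,1\}$. The joint law of $(\xi,y)$ is then a $2\times2$ table with log odds ratio $2\sqrt u$.

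\emph{Derivatives in $u$.} Consider positive tables $(\pi_{ik})_{i,k\in\{0,1\}}$ with margins $\Pp(\xi=1)=p$ and $\Pp(y=1)=q$ in $(0,1)$, where $i=\xi$ and $k=(y+1)/2$. They are parametrized by $\pi_{11}$. The log odds ratio $\log\frac{\pi_{11}\pi_{00}}{\pi_{10}\pi_{01}}$ increases from $-\infty$ to $\infty$ with derivative $\sum_{i,k}\pi_{ik}^{-1}$. The derivative of the mutual information in $\pi_{11}$ is the log odds ratio itself. Let $F(p,q,u)$ be the mutual information of the unique such table with log odds ratio $2\sqrt u$, and put $e_k=\pi_{0k}\pi_{1k}/(\pi_{0k}+\pi_{1k})$. For $u>0$,
\begin{equation}
 \partial_uF=\frac2{\sum_{i,k}\pi_{ik}^{-1}}=\frac2{e_0^{-1}+e_1^{-1}}\le\frac{e_0+e_1}2=\frac{m_F}2,\qquad m_F=\E\Var(\xi\mid y). \label{eq:dF}
\end{equation}
Let $G(p,u)=\sI(\sqrt u\,\xi)$. By (G1),
\begin{equation}
 \partial_uG=\frac{m_G}2,\qquad m_G=\E\Var(\xi\mid\sqrt u\,\xi+g). \label{eq:dG}
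\end{equation}

\emph{Derivatives in $p$.} Take either channel, with output densities $f_0,f_1$ held fixed, and let $f_p=(1-p)f_0+pf_1$. The posterior mean of $\xi$ is $p+p(1-p)(f_1-f_0)/f_p$. Its mean squared error $m$ and the mutual information $I$ are therefore related by
\begin{equation}
 \partial_p^2I=-\int\frac{(f_1-f_0)^2}{f_p}=\frac{m-p(1-p)}{p^2(1-p)^2}. \label{eq:dp}
\end{equation}

\emph{The maximum principle.} Suppose that $F>G$ somewhere. Then for some $\eps,u_0>0$ the continuous function $F-G-\eps u$ has a positive supremum on $(0,1)^2\times[0,u_0]$. The supremum is attained, because $G\ge0$ and $F$ is at most the entropy of either margin. A maximizer $(p,q,u)$ has $u>0$, because $F=G=0$ at $u=0$. Hence $\partial_u(F-G)\ge\eps$ at this point.

Now vary $p$ while keeping the conditional law of $y$ given $\xi$ fixed. This moves $q$ but preserves the odds ratio, and thus $u$. At the maximizer, the second derivative of $F-G$ along this curve is nonpositive. By \eqref{eq:dp}, $m_F\le m_G$. Then \eqref{eq:dF} and \eqref{eq:dG} give $\partial_u(F-G)\le0$, a contradiction.
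\end{proof}

Applied to the uniform law on two opposite points, the lemma gives
\begin{equation}
 \sC(a)\ge\frac12\tanh^2a\ge\frac{a^2}{2(1+a^2)}\ge\frac14\min\{1,a^2\},\qquad\text{so}\qquad d_T(r)\le16\Psi_T(r). \label{eq:d-psi}
\end{equation}

\begin{Lem}[Several observations]\label{lem:tensor}
Let $\beta$ range over a finite set, and let $O_1,\ldots,O_T,O'_1,\ldots,O'_T$ be independent given $\beta$. Suppose that $I(\beta;O_t)\le I(\beta;O'_t)$ for every $t$ and every law of $\beta$ on this set. Then $I(\beta;O_{1:T})\le I(\beta;O'_{1:T})$ for every such law.
\end{Lem}

\begin{proof}
With $H_t=(O_{1:t-1},O'_{t+1:T})$, the chain rule gives
\[
 I(\beta;O_{1:T})-I(\beta;O'_{1:T})=\sum_t\bigl[I(\beta;O_t\mid H_t)-I(\beta;O'_t\mid H_t)\bigr].
\]
Each term is nonpositive by the hypothesis, applied to the posterior law of $\beta$ given $H_t$.
\end{proof}

\subsection{Upper bound}\label{sec:upper}

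\begin{Lem}[Averaging the design]\label{lem:jensen}
Let the vector $\beta$ and the matrix $A$ be independent and finitely supported. If $\E A^\top A\preceq\diag(\mu_1,\ldots,\mu_T)$, then $I(\beta;A\beta+g\mid A)\le\sum_j\sI(\sqrt{\mu_j}\beta_j)$.
\end{Lem}

\begin{proof}
Let $A$ take the value $A_i$ with probability $\pi_i$. By (G4), $f(\lambda)=\sI((\sqrt{\lambda_i}A_i\beta)_i)$ is concave. Its value at the $i$-th unit vector is $\sI(A_i\beta)$. Therefore $\sum_i\pi_i\sI(A_i\beta)\le f(\pi)=\sI(\bar A\beta)$, where $\bar A$ stacks the matrices $\sqrt{\pi_i}A_i$.

Since $\bar A^\top\bar A=\E A^\top A$, we can append rows to $\bar A$ so that its Gram matrix becomes $\diag(\mu_j)$. This does not decrease the information. The columns are then orthogonal, so by rotation invariance of $g$ the information equals $\sI((\sqrt{\mu_j}\beta_j)_j)$. Subadditivity of differential entropy finishes the proof.
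\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Take a finitely supported prior with $\abs{\beta_j}\le r_j/2$. Apply Lemmas~\ref{lem:compare} and~\ref{lem:tensor} for each value of $Z$, and then Lemma~\ref{lem:jensen}:
\[
 I(\beta;y\mid Z)\le I(\beta;Z\beta+g\mid Z)\le\sum_j\sI(\sqrt{n_j}\beta_j)\le\Psi_T(r).
\]
The bound follows from \eqref{eq:capacity}.
\end{proof}

\subsection{Correlation statistics for the lag design}\label{sec:design}
In this subsection the $\beta_j$ are independent and symmetric, with $\abs{\beta_j}\le\rho_j$. Put
\begin{equation}
 X=N^{1/2}\beta,\qquad \alpha_j=\sqrt{n_j}\rho_j,\qquad v=\sum_{j\le T}\rho_j^2,\qquad d=\sum_{j\le T}\min\{1,\alpha_j^2\}, \label{eq:prior}
\end{equation}
and let $S=\{j:\alpha_j>1\}$. Write $\beta_j=\epsilon_j\abs{\beta_j}$, where the $\epsilon_j$ are independent uniform signs, independent of $\abs\beta=(\abs{\beta_j})_j$.

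\begin{Lem}[Signed rows]\label{lem:pairwise}
The vectors $(\epsilon_jZ_{tj})_{j\le t}$, $t=1,\ldots,T$, are pairwise independent. Consequently, for every continuous function $f$ and every $j$,
\begin{equation}
 \E\Var\Bigl(n_j^{-1/2}\sum_tZ_{tj}f(z_t^\top\beta)\Bigm|\beta\Bigr)\le\max_t\E f(z_t^\top\beta)^2. \label{eq:variance}
\end{equation}
\end{Lem}

\begin{proof}
Let $t<t'$, and let $J\subseteq\{1,\ldots,t\}$ and $J'\subseteq\{1,\ldots,t'\}$ be sets that are not both empty. Consider $\prod_{j\in J}\epsilon_jU_{t+1-j}\prod_{j\in J'}\epsilon_jU_{t'+1-j}$. If $J\ne J'$, some $\epsilon_j$ occurs exactly once. If $J=J'$, then $U_{t+1-\max J}$ occurs exactly once. In both cases the product has mean zero, so the $t+t'$ signs are independent and uniform.

After multiplication by $\epsilon_j$, the $t$-th summand in \eqref{eq:variance} is a function of $\abs\beta$ and the $t$-th signed row. These summands are thus uncorrelated given $\abs\beta$, and they vanish for $t<j$. This bounds the expected variance of their sum given $\abs\beta$. Conditioning also on $\epsilon$ can only reduce it.
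\end{proof}

Let $O=\tanh(Z\beta)+\xi$, where, given $(Z,\beta)$, the $\xi_t$ are independent and centered with variance at most one. This covers both $\xi=g$ and $O=y$. Put $\psi(a)=a-\tanh a$ and
\[
 V=N^{-1/2}Z^\top O,\qquad W=N^{-1/2}(Z^\top Z-N)\beta,\qquad H=N^{-1/2}Z^\top\psi(Z\beta),\qquad \xi'=N^{-1/2}Z^\top\xi.
\]
Here $W$ is the interference between lags and $H$ is the effect of the nonlinearity. Let $\Delta(x)$ be the mean of $H$ over $Z$ at $\beta=N^{-1/2}x$, and let $\zeta=H-\Delta(X)$. Then
\begin{equation}
 V=X+W-H+\xi'=X-\Delta(X)+(W-\zeta)+\xi', \label{eq:V}
\end{equation}
and both $W$ and $\zeta$ are centered given $X$.

\begin{Lem}[Interference and nonlinearity]\label{lem:statistic}
Assume $v\le1/8$, and let $\widehat X=\E[X\mid V]$.
\begin{enumerate}[label=(\alph*)]
\item $\E W_j^2\le v$, $\E(W_j-\zeta_j)^2\le v$, $\E\zeta_j^2\le v^2/4$, and $\E(W_j-\zeta_j+\xi_j')^2\le1+v$.
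\item On $\prod_j[-\alpha_j,\alpha_j]$ the map $\Delta$ is $3v$-Lipschitz, and $\abs{\Delta_j(x)}\le v\abs{x_j}$.
\item $\norm{\Delta(\widehat X)-\Delta(X)}_{L^2}\le5.1\,v\sqrt d$.
\end{enumerate}
\end{Lem}

\begin{proof}
A weighted sum of independent uniform signs with variance $w$ has fourth moment at most $3w^2$ and sixth moment at most $15w^3$.

(a) Apply \eqref{eq:variance} to the identity, to $\tanh$ and to $\psi$, using $\abs{\tanh a}\le\abs a$ and $\abs{\psi(a)}\le\abs a^3/3$. The three bounds are $v$, $v$ and $\frac53v^3\le v^2/4$. The last claim follows because $\xi_j'$ is centered with variance at most one given $(Z,\beta)$.

(b) The Jacobian of $\Delta$ is the positive semidefinite matrix
\[
 N^{-1/2}\sum_t\E\bigl[\tanh^2(z_t^\top\beta)z_tz_t^\top\bigr]N^{-1/2}.
\]
For fixed $\beta$ and $w$, the Cauchy--Schwarz inequality gives $\E(z_t^\top\beta)^2(z_t^\top w)^2\le3v\sum_{j\le t}w_j^2$. These bounds sum over $t$ to $3v\,w^\top Nw$, so the Jacobian has norm at most $3v$. Its diagonal entries are at most $v$. If $x_j=0$, then $Z_{tj}$ is independent of $z_t^\top\beta$, so $\Delta_j(x)=0$. This gives the second claim.

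(c) Let $e_*=\norm{\widehat X-X}_{L^2}$. Estimate $X_j$ by $V_j+\Delta_j(\widehat X)$ for $j\in S$ and by zero otherwise. This estimator is a function of $V$, so its error is at least $e_*$. By \eqref{eq:V}, (a) and (b),
\[
 e_*\le\Bigl((1+v)\abs S+\sum_{j\notin S}\alpha_j^2\Bigr)^{1/2}+3ve_*\le\sqrt{9d/8}+\tfrac38e_*.
\]
Hence $e_*\le1.7\sqrt d$, and the Lipschitz bound gives (c).
\end{proof}

\subsection{Proof of the lower bound}\label{sec:lower}

\begin{Prop}[Small envelopes]\label{prop:small}
Let $0\le\rho_j\le r_j/2$, and use the notation \eqref{eq:prior}. If $v\le1/8$, then
\[
 \cR_T(r)\ge\sum_{j\le T}\sC(\alpha_j)-7vd.
\]
\end{Prop}

\begin{proof}
We may assume $v>0$. Let the $X_j$ be independent, with the laws from (G2) that attain $\sC(\alpha_j)$, and take $\xi=g$ in Section~\ref{sec:design}. By \eqref{eq:capacity}, Lemmas~\ref{lem:compare} and~\ref{lem:tensor}, and data processing,
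\[
 \cR_T(r)\ge I(\beta;y\mid Z)\ge I(\beta;O\mid Z)=I(\beta;O,Z)\ge I(X;V).
\]
Each $\xi_j'$ is now standard Gaussian and independent of $(Z,\beta)$.

Introduce the side information $V_j'=H_j+\sqrt{6v}\,g_j'$, $j\in S$, with new independent standard Gaussians $g'_j$. By Lemma~\ref{lem:statistic}(a) and (c), $\norm{H_S-\Delta_S(\widehat X)}_{L^2}\le6v\sqrt d$. Applying (G1) conditionally on $V$,
\[
 I(X;V'\mid V)\le I(H_S;V'\mid V)\le\frac{36v^2d}{12v}=3vd.
\]
Since the coordinates of $X$ are independent,
\[
 I(X;V)\ge I(X;V,V')-3vd\ge\sum_{j\in S}I(X_j;V_j+V'_j)+\sum_{j\notin S}I(X_j;V_j)-3vd.
\]

For $j\in S$ we have $V_j+V_j'=X_j+(W_j+\sqrt{6v}\,g_j')+\xi_j'$. The matrix $Z^\top Z-N$ has zero diagonal, so $W_j$ is independent of $X_j$. By Lemma~\ref{lem:perturb}(c), the $j$-th term is at least $\sC(\alpha_j)-\frac72v$.

For $j\notin S$ we apply Lemma~\ref{lem:perturb}(b) to \eqref{eq:V}, with the centered perturbation $W_j-\zeta_j$ and the bounded perturbation $-\Delta_j(X)$. The $j$-th term is at least $\sC(\alpha_j)-\frac52v\alpha_j^2$. The total loss is at most $(3+\frac72)vd$.
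\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Write $d_T=d_T(r)$ and $\cE_T=\cE_T(r)$, and restrict all envelopes to $j\le T$. Proposition~\ref{prop:small} with $\rho=\tilde r/2$ gives
\begin{equation}
 \cR_T(r)\ge\Psi_T(\tilde r)-2\norm{\tilde r}^2d_T\qquad\text{if }0\le\tilde r\le r\text{ and }\norm{\tilde r}^2\le\tfrac12. \label{eq:small}
\end{equation}
Let $r_j'=r_j/(1+d_Tr_j^2)^{1/2}$ and $u=\norm{r'}^2$. Lemma~\ref{lem:perturb}(a) gives $\Psi_T(r')\ge\Psi_T(r)-\frac12\cE_T$. The inequality $x/(1+x)\le\log(1+x)$ gives $ud_T\le\cE_T$. It therefore suffices to show $\cR_T(r)\ge\Psi_T(r')-2ud_T$.

For $u\le\frac12$ this is \eqref{eq:small}. For $u>\frac12$, apply \eqref{eq:small} to $r'/\sqrt{2u}$ and use Lemma~\ref{lem:perturb}(a) again. This gives $\Psi_T(r')-\cR_T(r)\le\frac12d_T\log(2u)+d_T\le2ud_T$.
\end{proof}

\subsection{Arbitrary envelopes}\label{sec:order}
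For $S\subseteq\{1,\ldots,T\}$, write $(w,u)$ for the parameter that equals $w$ on $S$ and $u$ off $S$.

\begin{Lem}[Unconstrained lags]\label{lem:shtarkov}
For every $S$, $u$, $Z$ and $\lambda>0$,
\[
 \sum_{y\in\{-1,1\}^T}\ \sup_{w\in\R^S}P_{(w,u)}(y\mid Z)\le\Sigma:=e^\lambda\prod_{j\in S}(1+n_j/\lambda)^2.
\]
\end{Lem}

\begin{proof}
Let $x_t$ be the restriction of $z_t$ to $S$, so that the $t$-th logit is $b_t+x_t^\top w$ for a fixed $b_t$. As in \citet{chardon}, generate $y_t$ as the sign of $b_t+L_t+x_t^\top w$, with independent standard logistic variables $L_t$. Let $\mathcal F_L$ be the set of strict sign vectors obtained as $w$ varies. Then $\sup_wP_{(w,u)}(y\mid Z)\le\Pp(y\in\mathcal F_L)$, so the sum is at most $\E\abs{\mathcal F_L}$.

A family of sign vectors \emph{shatters} a set of coordinates if it realizes all patterns on that set. The size of a family is at most the number of sets it shatters \citep{pajor}. If $\mathcal F_L$ shatters $J$, then the vectors $x_t$, $t\in J$, are linearly independent. Indeed, a nontrivial relation $\sum_{t\in J}c_tx_t=0$ makes $\sum_{t\in J}c_t(b_t+L_t+x_t^\top w)$ constant in $w$, whereas shattering forces it to take both signs.

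A nonzero minor of these rows gives an injection $\iota:J\to S$ with $Z_{t,\iota(t)}\ne0$, that is, $\iota(t)\le t$. The weights $\omega_t=(1+n_t/\lambda)^{-2}\le1$ increase with $t$, so $\prod_{t\in J}\omega_t\ge\prod_{j\in S}\omega_j$. Summing over the shattered sets,
\[
 \abs{\mathcal F_L}\prod_{j\in S}\omega_j\le\prod_{t\le T}(1+\omega_t)\le\exp\Bigl(\int_0^\infty(1+x/\lambda)^{-2}dx\Bigr)=e^\lambda.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
If $\Lambda=\Lambda_T(r)$ is zero, the source is known and $\cR_T(r)=0$. For the two bounds, assume $\Lambda>0$.

\emph{Upper bound.} Let $S=\{j\le T:r_j^2>1/\Lambda\}$ and $\lambda=\Lambda$. Normalize the suprema in Lemma~\ref{lem:shtarkov} to a conditional law of $y$ given $Z$, as in \citet{shtarkov}, and give the inputs and $Y_1$ their true law. The resulting predictor $Q_u$ satisfies $Q_u\ge P_{(w,u)}/\Sigma$ for every $w$. Let $\Pi=\bigotimes_{j\notin S}N(0,r_j^2)$ and $Q=\int Q_u\,\Pi(du)$.

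Fix $\theta$ in the class. By \eqref{eq:bregman}, $\KL(P_\theta\|P_{(\theta_S,u)})\le\phi(u):=\frac18\sum_{j\notin S}n_j(\theta_j-u_j)^2$. Let $\Pi'$ be the probability measure proportional to $e^{-\phi}\Pi$. Jensen's inequality under $\Pi'$ gives
\begin{align*}
 \KL(P_\theta\|Q)&\le\log\Sigma+\int\phi\,d\Pi'+\KL(\Pi'\|\Pi)=\log\Sigma-\log\int e^{-\phi}d\Pi\\
 &=\log\Sigma+\frac12\sum_{j\notin S}\Bigl[\log\Bigl(1+\frac{n_jr_j^2}4\Bigr)+\frac{n_j\theta_j^2}{4+n_jr_j^2}\Bigr]\\
 &\le\Lambda+2\sum_{j\in S}\log(1+n_j/\Lambda)+\sum_{j\notin S}\log(1+n_jr_j^2)\le3\Lambda.
\end{align*}

\emph{Lower bound.} Let $0\le\tilde r\le r$ with $\sum_{j\le T}\tilde r_j^2\le1$, and apply Proposition~\ref{prop:small} to $\rho=\tilde r/\sqrt{56}$. By \eqref{eq:d-psi}, $7vd\le d/8\le\frac12\sum_j\sC(\alpha_j)$. We then use (G3) and the inequality $\log(1+cx)\ge c\log(1+x)$ for $c\in[0,1]$:
\begin{equation}
 \cR_T(r)\ge\frac14\sum_{j\le T}\log\Bigl(1+\frac{n_j\tilde r_j^2}{28\pi e}\Bigr)\ge\frac{\Gamma_T(\tilde r)}{112\pi e}. \label{eq:unit}
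\end{equation}
Put $u_j=\min\{r_j^2,1/\Lambda\}$ for $j\le T$. If $\sum_ju_j\le1$, take $\tilde r_j^2=u_j$, so that $\Gamma_T(\tilde r)=\Lambda$. Otherwise take $\tilde r_j^2=u_j/\sum_iu_i$. The numbers $x_j=\Lambda\tilde r_j^2$ then lie in $[0,1]$ and sum to $\Lambda$. Since the $n_j$ are distinct positive integers,
\[
 \Gamma_T(\tilde r)\ge\sum_jx_j\log(1+n_j/\Lambda)\ge\int_0^\Lambda\log(1+x/\Lambda)\,dx=(2\log2-1)\Lambda.
\]
It remains to note that $(2\log2-1)/(112\pi e)>1/2500$.

\emph{All horizons.} We may assume $r\ne0$. Then $\cR_T(r)$ is nondecreasing in $T$, and it is unbounded by \eqref{eq:unit}. For $i\in\mathbb Z$ let $T_i$ be the largest $T\ge0$ with $\cR_T(r)\le2^i$, where $\cR_0=0$. In rounds $t\in(T_{i-1},T_i]$, use a minimax predictor for horizon $T_i$, conditioned on the whole past. In rounds with $\cR_t(r)=0$, predict uniformly. The expected excess loss of any predictor in any round is nonnegative, so block $i$ costs at most $2^i$. For $T\in(T_{i-1},T_i]$ the total is at most $2^{i+1}\le4\cR_T(r)\le12\Lambda_T(r)$.
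\end{proof}

\section{Rates and Leading Constants}\label{sec:rates}
From now on the envelope has finite entries. The three corollaries are proved in Appendix~\ref{app:cor}.

\subsection{Dependence on the size of the envelope}

\begin{Cor}[Optimal dependence on $B$]\label{cor:B}
If $\sum_{j\le T}r_j^2\le B^2$, and in particular if $\sum_jr_j\le B$, then
\[
 \cR_T(r)\ge\frac{\Gamma_T(r)}{2500\,(1+2\log(1+B^2/2))}.
\]
\end{Cor}

The logarithm is necessary. If $r_T=B$ is the only nonzero entry, then $\Gamma_T(r)=\log(1+B^2)$, while $\cR_T(r)\le\log2$.

\subsection{The leading term}

\begin{Cor}[Exactness of the capacity formula]\label{cor:leading}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $\sum_jr_j\le B$, then $0\le\Psi_T(r)-\cR_T(r)\le3B\sqrt{d_T(r)}\le12B\sqrt{\Psi_T(r)}$. Hence $\cR_T\sim\Psi_T$ for envelopes that vary with $T$, provided they have a common bound $B$ and $\Gamma_T\to\infty$.
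\item If $r\ne0$ is fixed and square-summable, then $\cR_T(r)\sim\Psi_T(r)$.
\item Let $r\ne0$ be fixed and nonincreasing. Then $\cR_T(r)=o(T)$ if and only if $jr_j^2\to0$, and in that case $\cR_T(r)\sim\Psi_T(r)$.
\end{enumerate}
\end{Cor}

For exponential envelopes, \citet{aggarwal} found the leading term. Theorem~\ref{thm:main} also gives the next one.

\begin{Cor}[Exponential envelopes]\label{cor:exp}
For $r_j=Ae^{-\gamma j}$ with fixed $A,\gamma>0$,
\[
 \cR_T(r)=\frac1{8\gamma}\log^2\frac{A^2T}{2\pi e}-\frac14\log T+O\bigl((\log\log T)^2\bigr).
\]
\end{Cor}

\subsection{Polynomial envelopes}
Let $r_j=Aj^{-s}$ with fixed $A>0$. For $s\le1/2$ the regret has order $T$: it is at most $T\log2$, and \eqref{eq:unit} applies with $\tilde r_j^2=\min\{1,A^2\}/T$. For $s>1/2$ put $M_T=(A^2T)^{1/(2s)}$ and
\[
 K_s=\int_0^\infty\sC\bigl(\tfrac12x^{-s}\bigr)\,dx,\qquad
 \chi(a)=-\log\int_0^1e^{-a^2u^2}du,\qquad L_s=\int_0^\infty\chi(x^{-s})\,dx.
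\]
Both constants are positive. They are finite because $\sC(a)$ and $\chi(a)$ are $O(a^2)$ near zero and $O(\log a)$ at infinity.

\begin{Thm}[Polynomial envelopes]\label{thm:poly}
For $r_j=Aj^{-s}$ with $s>1/2$, as $T\to\infty$,
\begin{equation}
 \cR_T(r)\sim K_sM_T,\qquad \Psi_T(r)-\cR_T(r)\sim L_s\Bigl(\frac{A^2K_sM_T}{8s}\Bigr)^{1/(2s)}. \label{eq:poly}
\end{equation}
If $s>1$, then $\Psi_T(r)=K_sM_T+O(\log T)$, and therefore
\[
 \cR_T(r)=K_sM_T-(L_s+o(1))\Bigl(\frac{A^2K_sM_T}{8s}\Bigr)^{1/(2s)}.
\]
\end{Thm}

The proof is in Appendix~\ref{app:poly}. Here $d_T\asymp M_T$ and $\cE_T\asymp M_T^{1/(2s)}$, so the remainder in Theorem~\ref{thm:main} has the correct order for every $s>1/2$.

The correction comes from the curvature of the link. A parameter $\beta$ of small norm multiplies the Fisher information of most lags by about $1-\norm\beta^2$. This lowers their total capacity by about $D\norm\beta^2$, where $D=K_sM_T/(2s)$. The prior in our lower bound therefore gives the first coefficients densities proportional to $e^{-Dx^2}$, and $\chi$ is the logarithmic cost of this tilt.

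\section{Conclusion}
The minimax regret of the source \eqref{eq:model} has order $\Lambda_T(r)$ for every envelope. It equals the sum of capacities $\Psi_T(r)$ up to $3\cE_T(r)$, which identifies the leading term for square-summable envelopes and for nonincreasing envelopes with sublinear regret. When $\cE_T$ is not negligible, for example for $r_j=Aj^{-s}$ with $s\le1/2$, we obtain the order but not the constant. We also do not give an efficient predictor that attains $\Psi_T(r)$.

\appendix
\section{Proof of Lemma~\ref{lem:perturb} (perturbations)}\label{app:scalar}
(a) For $0<u\le1$, we have $\E\Var(X\mid\sqrt uX+g)\le\min\{a^2,1/u\}\le\min\{1,a^2\}/u$. Integrate (G1) over $u\in[c^2,1]$. For the claim on $\sC$, let $X$ attain $\sC(a)$.

(b) Let $X'$ be a copy of $X$, and put $f(x,u)=\log\E\exp\bigl((X'-x)u-\frac12(X'-x)^2\bigr)$. For any random variable $V$, compare the posterior of $X$ given $V$ with the posterior computed as if $V-X$ were independent standard Gaussian noise. Nonnegativity of their relative entropy gives the variational bound \citep{barber}
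\[
 I(X;V)\ge-\E f(X,V-X),
\]
with equality for $V=X+g$. The first two derivatives of $f$ in $u$ are the mean and variance of $X'-x$ under a tilted law. Hence $\abs{\partial_uf}\le2a$ and $\partial_u^2f\le a^2$, and so
\[
 f(X,g+W+W')\le f(X,g)+W\partial_uf(X,g)+\tfrac12a^2W^2+2ab.
\]
The second term has mean zero, which proves (b).

(c) For $a\le1$ use (b). For $a>1$, write $\dent$ for differential entropy. Then
\[
 I(X;X+W+g)=\dent(X+W+g)-\dent(W+g)\ge\dent(X+g)-\dent(g)-\tfrac12\log(1+\E W^2),
\]
which is at least $\sI(X)-\frac12\E W^2$. \qed

\section{Proofs of Corollaries~\ref{cor:B}--\ref{cor:exp}}\label{app:cor}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Assume $\Lambda=\Lambda_T(r)>0$, and let $S=\{j\le T:\Lambda r_j^2>1\}$ have $m$ elements. If $m=0$, then $\Gamma_T=\Lambda$. Otherwise \eqref{eq:lambda} gives $\Lambda\ge\int_0^m\log(1+x/\Lambda)\,dx$. Since $\int_0^2\log(1+x)\,dx>1$, this forces $m\le2\Lambda$. By concavity of the logarithm, and because $m\log(1+c/m)$ increases with $m$,
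\[
 \Gamma_T-\Lambda\le\sum_{j\in S}\log(\Lambda r_j^2)\le m\log\Bigl(1+\frac{\Lambda B^2}m\Bigr)\le2\Lambda\log\Bigl(1+\frac{B^2}2\Bigr).
\]
Now apply Theorem~\ref{thm:order}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:leading}]
By (G3), $\Gamma_T/(4\pi e)\le\Psi_T\le\Gamma_T/2$. In particular, $\Psi_T\to\infty$ in all the asymptotic statements.

(a) Since $\log(1+x^2)\le x$ for $x\ge0$, we have $\cE_T\le B\sqrt{d_T}$. Use Theorem~\ref{thm:main} and \eqref{eq:d-psi}.

(b) By \eqref{eq:d-psi}, $\cE_T/\Psi_T\le\sum_j\Psi_T^{-1}\log(1+16\Psi_Tr_j^2)$. Each term tends to zero and is at most $16r_j^2$, so the sum tends to zero.

(c) Suppose that $Tr_T^2\ge\eps$ for some $\eps\in(0,1]$ and infinitely many $T$. For these $T$, \eqref{eq:unit} applies with $\tilde r_j^2=\eps/T$, and $\Gamma_T(\tilde r)\ge\frac T2\log(1+\eps/2)$. Thus $\cR_T\ne o(T)$.

Conversely, let $jr_j^2\to0$ and put $c=\sup_jjr_j^2$. As $m\to\infty$,
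\[
 \frac1m\sum_{j\le m}\log(1+mr_j^2)=\int_0^1\log\bigl(1+mr_{\lceil mx\rceil}^2\bigr)\,dx\longrightarrow0,
\]
because the integrand tends to zero and is at most $\log(1+c/x)$. Taking $m=T$ gives $\cR_T\le\Psi_T=o(T)$.

Next take $m=\lceil16\Psi_T\rceil\ge d_T$. The lags $j\le m$ contribute $o(m)$ to $\cE_T$. Since $n_jr_j^2$ is nonincreasing, it is below one for $j>m$, so $\sum_{m<j\le T}n_jr_j^2\le d_T$. Chebyshev's sum inequality then gives $\sum_{m<j\le T}r_j^2\le2d_T/(T-m)\to0$. The lags $j>m$ therefore contribute $o(d_T)$ to $\cE_T$. Hence $\cE_T=o(\Psi_T)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
Here $d_T=O(\log T)$, so $\cE_T=O((\log\log T)^2)$. By (G3), $\sC(a)=(\log c_0a)_++O(\min\{a^2,1/a\})$. The amplitudes $\frac12r_j\sqrt{n_j}$ decrease at least geometrically, so these errors sum to $O(1)$. Only lags $j=O(\log T)$ contribute to the main term, and replacing their $n_j$ by $T$ changes it by $o(1)$. With $L=\frac12\log(A^2T/(2\pi e))$,
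\[
 \Psi_T=\sum_{j\ge1}(L-\gamma j)_++O(1)=\frac{L^2}{2\gamma}-\frac L2+O(1).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:poly} (polynomial envelopes)}\label{app:poly}
Constants may depend on $A$ and $s$, and $T$ is large. Put $p=1/(2s)<1$, $M=M_T$, $\rho_j=r_j/2$, $\alpha_j=\sqrt{n_j}\rho_j$ and $\ell=\log T$. Define
\[
 D=pK_sM,\qquad k=(A^2D/4)^p,\qquad v_0=k/D,\qquad m=\lceil k\ell^{4/(2s-1)}\rceil,\qquad \tau=\sqrt{v_0}/\ell.
\]
The second claim in \eqref{eq:poly} is $\Psi_T-\cR_T\sim L_sk$. Each of $1/k$, $k/D$ and $D/T$ decays as a power of $T$ and so absorbs any power of $\ell$. We call the lags $j\le m$ the \emph{head} and the others the \emph{tail}. Since $\sqrt D\rho_j=(k/j)^s$, comparison of monotone sums with integrals gives, for fixed $c>0$,
\begin{equation}
 \sum_{j>m}\rho_j^2=O(v_0\ell^{-4}),\qquad \sum_{j\le T}\min\{1,\alpha_j^2\}=O(D),\qquad \sum_{j\le m}\chi\bigl(\sqrt{cD}\rho_j\bigr)\sim c^pL_sk. \label{eq:sums}
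\end{equation}

\subsection{Two lemmas}
Let $\Phi(\kappa)=\sum_{m<j\le T}\sC(\sqrt\kappa\,\alpha_j)$ be the capacity of the tail when its signal-to-noise ratios are multiplied by $\kappa$.

\begin{Lem}[Sums of capacities]\label{lem:sums}
We have $\Psi_T\sim K_sM$, and $\Psi_T=K_sM+O(\ell)$ if $s>1$. Uniformly in $\kappa\in[\frac12,2]$,
\[
 \Phi(\kappa)-\Phi(1)=(1+o(1))K_sM(\kappa^p-1)+O(\ell).
\]
\end{Lem}

\begin{proof}
The function $\alpha(x)=\frac A2x^{-s}\sqrt{T-x}$ is decreasing, and $\alpha(j)\le\alpha_j\le\alpha(j-1)$. Together with (G3), this gives
\[
 \sum_{j\le T}\sC(\sqrt\kappa\,\alpha_j)=F(\kappa)+O(\ell),\qquad F(\kappa)=\int_0^T\sC(\sqrt\kappa\,\alpha(x))\,dx.
\]
The function $\sC$ is nondecreasing, and it is continuous by Lemma~\ref{lem:perturb}(a) and (G3). Let $x=x_\kappa(u)$ solve $\sqrt\kappa\,\alpha(x)=u$. Fubini's theorem gives $F(\kappa)=\int_0^\infty x_\kappa(u)\,d\sC(u)$ and $K_s=\int_0^\infty(2u)^{-1/s}d\sC(u)$. With $\bar x=\kappa^pM(2u)^{-1/s}$,
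\[
 x=(1-x/T)^p\,\bar x,\qquad \frac{\partial x}{\partial\log\kappa}=\Bigl(\frac{2s}x+\frac1{T-x}\Bigr)^{-1}\le p\bar x.
\]
For fixed $u$ these two quantities are asymptotic to $\bar x$ and $p\bar x$, uniformly in $\kappa$. By dominated convergence, $F(1)\sim K_sM$ and $\partial F/\partial\log\kappa\sim pK_sM\kappa^p$ uniformly. Integrate the last relation. Removing the head changes the increment by at most $m\abs{\log\kappa}=o(M)\abs{\kappa^p-1}$, by Lemma~\ref{lem:perturb}(a). This proves the claim on $\Phi$.

For $s>1$, use $0\le\bar x-x\le\bar x^2/T$. The integral $\int u^{-2/s}d\sC(u)$ is finite by (G3), so $K_sM-F(1)=O(M^2/T)=o(1)$.
\end{proof}

\begin{Lem}[Comparison near a fixed parameter]\label{lem:local}
Let $\beta=\beta^0+\delta$, where $\beta^0$ is fixed and $\delta$ is finitely supported, independent of $Z$, and satisfies $\norm\delta^2=O(v_0\ell^{-4})$. Put $b_t=z_t^\top\beta^0$ and
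\[
 w_t^-=\sech^2(\abs{b_t}+\tau),\qquad w_t^+=\frac{\sech^2((\abs{b_t}-\tau)_+)}{1-2\tau^2},\qquad O_t^\pm=\sqrt{w_t^\pm}\,z_t^\top\delta+g_t.
\]
For large $T$, uniformly in $\beta^0$ and in the law of $\delta$,
\[
 I(\delta;O^-\mid Z)-1\le I(\delta;y\mid Z)\le I(\delta;O^+\mid Z)+1.
\]
\end{Lem}

\begin{proof}
Fix $b_t$. Let $x$ be finitely supported in $[-\tau,\tau]$, and let $y_t$ have law $p_{b_t+x}$ given $x$. Then $I(x;y_t)=\min_a\E\KL(p_{b_t+x}\|p_a)$, and the minimizer is within $\tau$ of $b_t$. By \eqref{eq:bregman},
\[
 \tfrac12w_t^-\Var x\le I(x;y_t)\le\tfrac12(1-2\tau^2)w_t^+\Var x.
\]
By (G1), the left side is at least $\sI(\sqrt{w_t^-}x)$. The same lower bound with offset zero, combined with Lemma~\ref{lem:compare}, gives $\sI(X)\ge\frac12\sech^2(a)\Var X\ge\frac12(1-a^2)\Var X$ for finitely supported $X\in[-a,a]$. As $w_t^+\le2$, the right side is therefore at most $\sI(\sqrt{w_t^+}x)$.

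Let $\mathcal B$ be the event $\max_t\abs{z_t^\top\delta}>\tau$. Hoeffding's inequality gives $\Pp(\mathcal B)\le2Te^{-c\ell^2}$ for some $c>0$. For each $O\in\{O^-,y,O^+\}$,
\[
 I(\delta;O\mid Z)=I(\ind_{\mathcal B};O\mid Z)+\Pp(\mathcal B)I(\delta;O\mid Z,\mathcal B)+\Pp(\mathcal B^c)I(\delta;O\mid Z,\mathcal B^c).
\]
The first term lies in $[0,\log2]$. The second is $o(1)$, because the information in it is at most $T\log2$ for $y$, and at most $T^2\max\norm\delta^2$ for $O^\pm$ by (G1). Given $Z$, conditioning on $\mathcal B^c$ changes only the law of $\delta$. Lemma~\ref{lem:tensor} and the scalar bounds above therefore order the third terms as claimed.
\end{proof}

By Lemma~\ref{lem:sums}, all of Theorem~\ref{thm:poly} follows once we show $\cR_T=\Psi_T-(L_s+o(1))k$.

\subsection{Upper bound on the regret}
Fix $\eps\in(0,1/10)$ and put $\eta=\ell m/(k\sqrt T)$. Then $\eta\le\rho_m$ and $m\eta^2=o(v_0\ell^{-4})$. For $j\le m$, divide $[-\rho_j,\rho_j]$ into $N_j=\lceil\rho_j/\eta\rceil$ equal intervals, of half-length $\eta_j=\rho_j/N_j\in[\eta/2,\eta]$. This divides the range of $\beta$ into $\prod_jN_j$ cells. The center $\beta^0$ of each cell vanishes on the tail, and Lemma~\ref{lem:local} applies to every finitely supported prior on a cell.

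\emph{One cell.} For a tail lag $j$, the entry $Z_{tj}$ is centered and independent of the rest of its row, and hence of $w_t^+$. The matrix $\E\sum_tw_t^+z_tz_t^\top$ is therefore block diagonal. Its tail block is $\kappa\diag(n_j)_{j>m}$ with $\kappa=\E w_T^+$, and its head block is at most $(1-2\tau^2)^{-1}\diag(n_j)_{j\le m}$. By \eqref{eq:capacity} and Lemmas~\ref{lem:local} and~\ref{lem:jensen}, the minimax regret $R(\beta^0)$ of the cell satisfies
\[
 R(\beta^0)\le1+\sum_{j\le m}\sC\Bigl(\eta_j\sqrt{n_j/(1-2\tau^2)}\Bigr)+\Phi(\kappa).
\]
By (G3), the $j$-th head term is at most $\log(c_0\eta_j\sqrt{n_j})+O(\tau^2+k/(\ell m))$. Also $\log(c_0\eta_j\sqrt{n_j})=\log(c_0\alpha_j)-\log N_j\le\sC(\alpha_j)-\log N_j$. The errors sum to $o(k)$.

To bound $\kappa$, let $b=b_T$ and $q=\min\{\norm{\beta^0}^2,\eps\}$. Scaling $\beta^0$ down to norm $\sqrt q$ does not increase $\E\tanh^2b$. Since $\tanh^2x\ge x^2-x^4$, we get $\E\tanh^2b\ge(1-3\eps)q$. Moreover,
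\[
 \tanh^2((\abs b-\tau)_+)\ge(\tanh\abs b-\tau)_+^2\ge(1-\eps)\tanh^2b-\tau^2/\eps.
\]
Thus $\kappa\le1-(1-4\eps)q+O(\tau^2/\eps)$. We use the monotonicity of $\Phi$, Lemma~\ref{lem:sums}, the inequality $x^p-1\le p(x-1)$, and $D\tau^2=o(k)$. With $D'=(1-5\eps)D$, they give $\Phi(\kappa)\le\Phi(1)-D'q+o(k)$. Uniformly over the cells, therefore,
\[
 R(\beta^0)\le\Psi_T-\sum_{j\le m}\log N_j-D'\min\{\norm{\beta^0}^2,\eps\}+o(k).
\]

\emph{Combining the cells.} Mix the minimax predictors of the cells with weights proportional to $e^{R(\beta^0)}$. The mixture has regret at most $\log\sum_{\beta^0}e^{R(\beta^0)}$. Hence
\[
 \cR_T\le\Psi_T+\log\Bigl(e^{-\eps D'}+\frac1{\prod_jN_j}\sum_{\beta^0}e^{-D'\norm{\beta^0}^2}\Bigr)+o(k).
\]
By Jensen's inequality, the average of $\exp(-D'\sum_{j\le m}\beta_j^2)$ over a cell is at least $\exp(-D'\norm{\beta^0}^2-D'm\eta^2)$. As $D'm\eta^2=o(k)$, the normalized sum above is at most $\exp(-\sum_{j\le m}\chi(\sqrt{D'}\rho_j)+o(k))$. By \eqref{eq:sums} and $k=o(D)$,
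\[
 \cR_T\le\Psi_T-(1-5\eps)^pL_sk+o(k).
\]
Since $\eps$ was arbitrary, $\cR_T\le\Psi_T-(L_s+o(1))k$.

\subsection{Lower bound on the regret}
We use independent coordinates. For $j\le m$, let $\beta_j$ have density proportional to $e^{-Dx^2}$ on $\abs x\le\min\{\rho_j,\ell/\sqrt D\}$. Write $\beta^0$ for the head of $\beta$ and $\delta$ for its tail, each extended by zeros. Then
\[
 \bar q:=\E\norm{\beta^0}^2\le\sum_j\min\{\rho_j^2,1/D\}=O(v_0).
\]
Put $\bar\nu=1+\bar q$ and $X=N^{1/2}\beta$. For $j>m$, let $X_j/\sqrt{\bar\nu}$ have the law from (G2) that attains $\sC(\alpha_j/\sqrt{\bar\nu})$. This prior lies in the class. It fits Section~\ref{sec:design}, with the truncated head radii, and there $v\le v_0\ell^{O(1)}$ and $d=O(D)$. By \eqref{eq:capacity},
\begin{equation}
 \cR_T\ge I(\beta^0;y\mid Z)+I(\delta;y\mid Z,\beta^0). \label{eq:split}
\end{equation}

\emph{The head.} Apply Lemma~\ref{lem:statistic} with $O=y$, and estimate $X_j$ by $V_j+\Delta_j(\widehat X)$ for $j\le m$. By \eqref{eq:V}, the total mean squared error is at most
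\[
 \bigl(\sqrt{m(1+v)}+5.1\,v\sqrt d\bigr)^2=m\bigl(1+o(k/m)\bigr).
\]
Here we used that $v$ and $v\sqrt{d/m}$ decay as powers of $T$, while $k/m$ has the order of a power of $1/\ell$. The Gaussian maximum-entropy inequality then gives
\[
 I(\beta^0;y\mid Z)\ge\sum_{j\le m}\bigl[\dent(X_j)-\tfrac12\log(2\pi e)\bigr]-o(k).
\]
From the form of the density,
\[
 \dent(X_j)=\log(2\alpha_j)-\chi(\sqrt D\rho_j)+D\,\E\beta_j^2+O(e^{-\ell^2}),
\]
where the last term accounts for the truncation at $\ell/\sqrt D$. By (G3), $\log(2\alpha_j)-\frac12\log(2\pi e)=\log(c_0\alpha_j)\ge\sC(\alpha_j)-1/(c_0\alpha_j)$. Since $\alpha_m$ grows as a power of $T$, we have $m/\alpha_m=o(k)$. With \eqref{eq:sums},
\begin{equation}
 I(\beta^0;y\mid Z)\ge\sum_{j\le m}\sC(\alpha_j)-L_sk+D\bar q-o(k). \label{eq:head}
\end{equation}

\emph{The tail.} By Lemma~\ref{lem:local}, replacing $y$ by $O^-$ in the second term of \eqref{eq:split} costs at most one. For $j>m$, form the statistic
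\[
 n_j^{-1/2}\sum_t\frac{Z_{tj}O_t^-}{\sqrt{w_t^-}}=X_j+W_j+\sqrt{\nu_j}\,g_j',\qquad \nu_j=\frac1{n_j}\sum_{t\ge j}\cosh^2(\abs{b_t}+\tau)\ge1,
\]
where now $W=N^{-1/2}(Z^\top Z-N)\delta$. Given $(Z,\beta^0)$, the variables $X_j$, $W_j$ and $g_j'$ are independent, $W_j$ is centered, and $g_j'$ is standard Gaussian. By \eqref{eq:variance} and \eqref{eq:sums}, $\E W_j^2=O(v_0\ell^{-4})$. Independence of the tail coordinates and Lemma~\ref{lem:perturb}(c) and (a) give
\begin{equation}
 I(\delta;y\mid Z,\beta^0)\ge\Phi(1/\bar\nu)-1-\frac12\sum_{m<j\le T}\min\{1,\alpha_j^2\}\bigl(\E W_j^2+\E\abs{\nu_j-\bar\nu}\bigr). \label{eq:tail}
\end{equation}

Three estimates control $\nu_j$. First, $b_t$ is sub-Gaussian with variance parameter $v$, and $0\le\cosh^2x-1-x^2\le x^4e^{2\abs x}$. Hence
\[
 \E\bigl|\cosh^2(\abs{b_t}+\tau)-1-b_t^2\bigr|=O(\tau\sqrt{\bar q}+\tau^2+v^2)=o(v_0).
\]
Second, by Lemma~\ref{lem:pairwise}, the variables $b_t^2$, $t>m$, are pairwise independent given $\abs{\beta^0}$. Their conditional mean is $\norm{\beta^0}^2$ and their conditional variance is at most $2\norm{\beta^0}^4$. Third, $\Var(\norm{\beta^0}^2)\le m\ell^4/D^2=o(v_0^2)$. Together these give, uniformly in $j$,
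\[
 \E\abs{\nu_j-\bar\nu}\le o(v_0)+O(v_0n_j^{-1/2}).
\]
At most $\ell$ lags have $n_j\le\ell$, so $\sum_j\min\{1,\alpha_j^2\}n_j^{-1/2}\le\ell+O(D/\sqrt\ell)=o(D)$. The sum in \eqref{eq:tail} is therefore $o(Dv_0)=o(k)$.

Finally, Lemma~\ref{lem:sums} and $D\bar q=O(k)$ give $\Phi(1/\bar\nu)=\Phi(1)-D\bar q+o(k)$. When we add \eqref{eq:head} and \eqref{eq:tail}, the terms $D\bar q$ cancel, and \eqref{eq:split} becomes $\cR_T\ge\Psi_T-(L_s+o(1))k$. \qed

\end{document}
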